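\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The intermediate Jacobian fibration of cubic fivefolds]{Lattice, monodromy and deformation type of the intermediate Jacobian fibration of cubic fivefolds}
\author{Claude}
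\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Liu and Xu compactified the family of intermediate Jacobians of the cubic fivefolds containing a general cubic fourfold, obtaining a singular irreducible symplectic variety $J$ of dimension $42$. We prove that its relative theta divisor is prime exceptional, and has square $-2$ in the second cohomology of the smooth locus, which we identify with the lattice of O'Grady's tenfold. We deduce that the monodromy group of $J$ is as large as possible, so that the bimeromorphic Torelli theorem holds in its classical form for this deformation type, and that the Beauville--Bogomolov lattice of $J$ is $U(3)^{3}\oplus E_8(-3)^{2}\oplus A_2(-1)$. Finally, we show that $J$ deforms to a birational model of the intermediate Jacobian fibration of the Veronese double cones containing a K3 surface of degree $2$.
\end{abstract}

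\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

By the work of Bakker and Lehn \cite{BL}, the moduli theory of a deformation type of symplectic varieties is governed by two invariants: the Beauville--Bogomolov lattice and the monodromy group. For O'Grady's tenfold they were computed by Rapagnetta \cite{Rap} and Onorati \cite{Ono}. In the singular case, computations have been carried out for orbifolds obtained from finite quotients, starting with \cite{Men}, and for moduli spaces of sheaves \cite{PR,OPR}. In these cases the variety and its singularities are described explicitly.

The minimal model program provides examples of a different nature \cite{Sac24,LLX}. Let $X$ be a general cubic fourfold. Iliev and Manivel \cite{IM} showed that the intermediate Jacobians of the cubic fivefolds having $X$ as a hyperplane section form a Lagrangian fibration. Liu, Liu and Xu \cite[Theorem 1.2]{LLX} extended it to a Lagrangian fibration
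\[
\pi: J=J(X)\longrightarrow B=\P(1^{15},2^6,3)
\]
of a $\Q$-factorial terminal irreducible symplectic variety of dimension $42$, and proved that $b_2(J)\ge 24$. Very few symplectic varieties with such a large second Betti number are known; see \cite{Car} for a recent construction. The variety $J$ is singular \cite[Remark 1.3]{LLX}, and its construction does not say what the singularities are. The purpose of this paper is to compute its lattice and monodromy group nonetheless.

Let $L=\pi^*\mc O_B(1)$. The fibers of $\pi$ carry a monodromy invariant symmetric theta divisor, and we denote by $\Theta\subset J$ the closure of their union. Both $L$ and $\Theta$ are Weil divisors, so they have classes in $H^2(J_\reg,\Z)$.

\begin{thmintro}[Theorem \ref{thm:smooth}]\label{A}
Normalize the Beauville--Bogomolov form by $q(\Theta,L)=1$. Then $\Theta$ is a prime exceptional divisor with $q(\Theta)=-2$, and there is a Hodge isometry
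\[
H^2(J_\reg,\Z)\cong\langle L,\Theta\rangle\oplus H^4(X,\Z)_0(-1),
\]
where $H^4(X,\Z)_0(-1)$ is the primitive cohomology of $X$, placed in weight two, with the opposite intersection form. In particular $H^2(J_\reg,\Z)\cong U^3\oplus E_8(-1)^2\oplus A_2(-1)$.
\end{thmintro}

This is the lattice of O'Grady's tenfold. The lattice of $J$ itself is a different one.

\begin{thmintro}[Theorems \ref{thm:mon} and \ref{thm:lattice}, Corollary \ref{cor:torelli}]\label{B}
The Beauville--Bogomolov lattice of $J$, with its primitive integral form, is
\[
H^2(J,\Z)\cong U(3)^3\oplus E_8(-3)^2\oplus A_2(-1),
\]
and the Fujiki constant is $2^{36}\,3^{20}\,41!!$. The monodromy group is the whole group of orientation preserving isometries. Two varieties of the deformation type of $J$ are bimeromorphic if and only if their second integral cohomology groups are Hodge isometric.
\end{thmintro}

The last result shows that this deformation type can also be constructed from K3 surfaces. A Veronese double cone is a smooth sextic hypersurface in $\P(1,1,1,2,3)$. It is a Fano threefold with $h^{1,2}=21$, whose general anticanonical sections are K3 surfaces of degree $2$. Fixing such a surface $S$, one obtains a family of intermediate Jacobians $J_S$, which is one of the integrable systems of K3--Fano flags of Markushevich \cite{Mar}.

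\begin{thmintro}[Theorem \ref{thm:deg}]\label{C}
For general $S$, the variety $J_S$ is birational to a projective $\Q$-factorial terminal symplectic variety which is a locally trivial deformation of $J$.
\end{thmintro}

The closest earlier results concern the fibration of Laza, Sacc\`a and Voisin \cite{LSV}, built from the cubic threefolds contained in $X$. There the equality $q(\Theta)=-2$ is due to Sacc\`a \cite{Sac23}, who constructs a ruling of $\Theta$ from twisted cubics. Here we use instead a formula of Mumford \cite{Mum}, in the spirit of Sawon's computation of the degree of the discriminant \cite{Saw}. Monodromy operators coming from cubic fourfolds and from exceptional divisors were used for O'Grady's tenfold in \cite{Ono}. The proof of Theorem \ref{C} adapts Collino's degeneration of cubic threefolds \cite{Col} and the method of \cite{KLSV}.

The difficulty in Theorem \ref{B} is to decide which classes extend across singular points that we cannot describe. We get around it by computing the monodromy group first. A singular point at which a class fails to extend can then be moved by monodromy to one particular fiber of $\pi$, near which $J$ is explicit. We do not determine the singularities of $J$, and throughout the paper $X$ and $S$ are general.

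\subsection*{Plan of the paper}
Section \ref{sec:setup} describes $\pi$ in codimension one. In Section \ref{sec:theta} we prove Theorem \ref{A}. The monodromy group is computed in Section \ref{sec:mon} and the lattice $H^2(J,\Z)$ in Section \ref{sec:lattice}. Section \ref{sec:deg} contains the proof of Theorem \ref{C}.

\section{The intermediate Jacobian fibration of cubic fivefolds}\label{sec:setup}

\subsection{Symplectic varieties}\label{facts}
We work over $\C$. Let $Z$ be a projective $\Q$-factorial terminal primitive symplectic variety of dimension $2n$. We will use the following facts.

\begin{enumerate}
\item The group $H^2(Z,\Q)=H^2(Z_\reg,\Q)$ carries a pure Hodge structure and a form $q$ of signature $(3,b_2-3)$, defined up to a positive scalar. There is a constant $c>0$ such that
\begin{equation}\label{fujiki}
\alpha_1\cdots\alpha_{2n}=c\sum\prod q(\alpha_i,\alpha_j),
\end{equation}
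where the sum is over the partitions of $\{1,\dots,2n\}$ into pairs $\{i,j\}$ \cite[\S\S 2, 5]{BL}. Lagrangian fibrations of $Z$ are equidimensional (see \cite[\S 2.3]{LLX}).
\item Flat deformations of $Z$ are locally trivial \cite{Nam}. A locally trivial family is topologically locally trivial over its base, compatibly with the singular loci \cite{AV}. Thus every element of the monodromy group $\Mon^2(Z)$ is induced by a homeomorphism of $Z$ preserving $Z_\reg$. It lies in the group $O^+$ of isometries preserving the orientation of positive $3$-planes.
\item A birational map between two such varieties is an isomorphism in codimension one and induces a parallel transport operator \cite[Theorem 6.16]{BL}. If $E\subset Z$ is a prime exceptional divisor, that is, a prime divisor with $q(E)<0$, then the reflection in $E$ belongs to $\Mon^2(Z)$ \cite[\S 3]{LMP}.
\item If $b_2\ge5$, two locally trivial deformations of $Z$ related by a parallel transport operator which is a Hodge isometry are bimeromorphic \cite[Theorem 1.1]{BL}.
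\end{enumerate}

\subsection{The base and the discriminant}
Let $X=\{f(x_0,\dots,x_5)=0\}$ be a smooth cubic fourfold. Choose a complement $E_0\subset\C[x]_2$ to the span of the partial derivatives of $f$. After a substitution $x\mapsto x+vy$, a cubic fivefold $Y$ with $Y\cap\{y=0\}=X$ has equation
\begin{equation}\label{normalform}
f(x)+y\,f_2(x)+y^2f_1(x)+y^3f_0=0,\qquad (f_2,f_1,f_0)\in E_0\oplus\C[x]_1\oplus\C=\C^{22}.
\end{equation}
Rescaling $y$ acts with weights $1,2,3$, and $B=(\C^{22}\setminus0)/\C^*$. Set $H=\mc O_B(1)$, so that
\begin{equation}\label{degrees}
H^{21}=\tfrac1{192},\qquad -K_B=30H .
\end{equation}
The action is free except over two disjoint loci: the space $\P^5=\{f_2=f_0=0\}$, with stabilizer $\mu_2$, and the point $o=\{f_2=f_1=0\}$, with stabilizer $\mu_3$. The fivefold $f+y^3=0$ corresponding to $o$ is smooth. So is the general fivefold $f+y^2f_1=0$ over $\P^5$. Let $B_0\subset B$ be the complement of these loci. It carries a universal family $\mc Y\to B_0$, containing $X\times B_0$ as the divisor $\{y=0\}$.

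The fivefold \eqref{normalform} is smooth along $X$. It is singular exactly when $-f_0$ is a critical value of the polynomial $f+f_2+f_1$ on $\C^6$. This polynomial has $64$ critical points counted with multiplicity, and for general $f_1$ it is a Morse function with distinct critical values. Hence the discriminant $D\subset B$ has a reduced equation which is monic of degree $64$ in $f_0$, and
\begin{equation}\label{disc}
D\sim192H .
\end{equation}
It is irreducible, because a singular point and $f_2$ can be chosen freely and determine $f_1$ and $f_0$.

Let $B_1\subset B_0$ be the open set of fivefolds which are smooth or have one node and no other singularity. Its complement in $B$ has codimension at least $2$. Let $\V$ be the local system on $B_1\setminus D$ with stalk $V=H^5(Y,\Z)$, a unimodular symplectic lattice of rank $42$, and let $\mc V$ be its direct image on $B_1$.

\begin{lemma}\label{lem:line}
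The vanishing cycles generate $V$, are primitive, and form one monodromy orbit up to sign. The Gysin map of $i:X\times B_1\to\mc Y_{B_1}$ induces an isomorphism
\[
H^4(X,\Z)_0\longrightarrow H^1(B_1,\mc V).
\]
\end{lemma}

\begin{proof}
Fix general $f_2,f_1$ and let $f_0$ vary. This gives an affine line $\ell\subset B_1$ transverse to $D$. The total space $\mc Y_\ell$ is smooth, and the complement of $X\times\ell$ in it is $\C^6$. The Gysin sequences therefore give
\[
H_5(\mc Y_\ell,\Z)=0,\qquad i_*:H^4(X,\Z)\xrightarrow{\ \sim\ }H^6(\mc Y_\ell,\Z).
\]
The first equality says that the vanishing cycles generate $V$. They are conjugate up to sign since $D$ is irreducible, and consequently they are primitive.

It follows that the fifth and sixth direct images of $\Z$ under $\mc Y_{B_1}\to B_1$ are $\mc V$ and $\Z$. A class $i_*a$ vanishes on the fibers if and only if $a$ is primitive, and the Leray spectral sequence then assigns to it an element of $H^1(B_1,\mc V)$. Over $\ell$ the spectral sequence reduces to
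\[
0\to H^1(\ell,\mc V)\to H^6(\mc Y_\ell,\Z)\to\Z .
\]
Hence the composition $H^4(X,\Z)_0\to H^1(B_1,\mc V)\to H^1(\ell,\mc V)$ is an isomorphism.

It remains to see that the second map is injective. Since the equation of $D$ is monic in $f_0$, the Zariski--van Kampen theorem, applied in $\C^{22}$, shows that $\pi_1(\ell\setminus D)\to\pi_1(B_1\setminus D)$ is surjective. Thus both maps in $H^1(B_1,\mc V)\to H^1(B_1\setminus D,\V)\to H^1(\ell\setminus D,\V)$ are injective.
\end{proof}

\subsection{The fibration in codimension one}
The local monodromy along $D$ is the transvection in a primitive vector. The family of intermediate Jacobians therefore extends to Mumford's family of rank one degenerations \cite[\S 1]{Mum}, which we denote by
\[
\pi_1:J_1\longrightarrow B_1 .
\]
The variety $J_1$ is smooth, and $\pi_1$ is projective with integral fibers. The smooth locus of $\pi_1$ is a semiabelian scheme with zero section $s$, and $R^1\pi_{1*}\Z=\mc V$. By \cite{Bea}, the monodromy of cubic fivefolds preserves a quadratic refinement of the intersection form modulo $2$. This singles out a symmetric theta divisor in each smooth fiber. The closure $\Theta$ of their union is $\pi_1$-ample.

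Suppose now that $X$ is general, and let $\pi:J\to B$ be a compactification as in \cite{LLX}. Both $J_1$ and $\pi^{-1}(B_1)$ are relative minimal models over $B_1$, so they are isomorphic in codimension one. Since $\pi$ is equidimensional, so are $J_1$ and $J$. In particular $J_1$ is symplectic, and
\[
\Lambda:=H^2(J_\reg,\Z)=H^2(J_1,\Z).
\]

\section{The relative theta divisor and the cohomology of the smooth locus}\label{sec:theta}

Let $T\subset\Lambda$ be the subgroup of classes which vanish on the smooth fibers and on the zero section.

\begin{prop}\label{prop:H2}
We have $\Lambda=\Z L\oplus\Z\Theta\oplus T$, and there is a natural isomorphism $T\cong H^4(X,\Z)_0$, compatible with Hodge structures up to Tate twist. The divisor $\Theta$ is irreducible.
\end{prop}

\begin{proof}
Let $\omega$ be a monodromy invariant skew form on $V$. Invariance under the transvection in a vanishing cycle $\delta$ gives $\omega(\delta,\cdot)=c_\delta\langle\delta,\cdot\rangle$. By Lemma \ref{lem:line}, the constant $c_\delta$ does not depend on $\delta$, and $\omega$ is a multiple of the intersection form. Hence $\Lambda=\Z\Theta\oplus K$, where $K$ is the kernel of the restriction to a smooth fiber. It also follows that $\Theta$ is irreducible, since each of its components restricts to a positive integral multiple of the principal polarization.

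We have $H^2(B_1,\Z)=\Z H$, because $B_1$ is the free quotient by $\C^*$ of the complement of a subset of codimension at least $2$ in $\C^{22}$. Thus $K=\Z L\oplus T$.

By the Leray spectral sequence, a class $\alpha\in K$ has an image in $H^1(B_1\setminus D,\V)$. Its restriction to a small loop around $D$ lies in $V/\Z\delta=(\delta^\perp)^\vee$. It is computed by evaluating $\alpha$ on the tori swept out along the loop by the invariant $1$-cycles of the fiber. These cycles extend over the center of the loop in the semiabelian scheme, so the tori are boundaries in $J_1$. The image of $\alpha$ therefore lies in $H^1(B_1,\mc V)$.

The map $K\to H^1(B_1,\mc V)$ is surjective, because the zero section forces the differential $H^1(B_1,\mc V)\to H^3(B_1,\Z)$ to vanish. If $\alpha$ is in its kernel, then $\alpha-\pi_1^*s^*\alpha$ vanishes over $B_1\setminus D$. It is then a multiple of the class $192L$ of the prime divisor $\pi_1^{-1}(D)$, and so $\alpha\in\Z L$. We obtain $T\cong H^1(B_1,\mc V)$, and conclude by Lemma \ref{lem:line}. Gysin maps and Leray spectral sequences are compatible with mixed Hodge structures \cite{Sai}.
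\end{proof}

\begin{rem}\label{rem:family}
If $X$ is very general, Proposition \ref{prop:H2} shows that $J$ has Picard number $2$. Then $\Theta$ is $\pi$-ample, and
\[
J=\Proj_B\bigoplus_{m\ge0}\pi_*\mc O_J(m\Theta).
\]
This algebra is determined in codimension one. Hence $\pi^{-1}(B_1)=J_1$. For the same reason, near a point of $B\setminus B_0$ corresponding to a smooth fivefold, $J$ is the quotient of the family of intermediate Jacobians over an orbifold chart by the stabilizer.

This model is defined over the function field of the space of cubic forms. It spreads out to a flat family over a Zariski open set $\mc S$ of cubics. After shrinking $\mc S$, all members are $\Q$-factorial and terminal \cite[12.1.10]{KM} and have the description just given. The family is locally trivial by \S\ref{facts}(2). By \S\ref{facts}(3) we may, and from now on do, take $J$ to be a member of it.

The monodromy over $\mc S$ fixes $L$ and $\Theta$, and acts on $T$ as the monodromy group of cubic fourfolds. By \cite{Bea}, this is the group $\wt O^+(T)$ of orientation preserving isometries acting trivially on the discriminant group $\Z/3$. It is generated by the reflections in the vanishing cycles, which form one orbit and span $T$.
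\end{rem}

We recall Mumford's formula \cite[\S 2]{Mum}. Consider a family of $g$-dimensional principally polarized abelian varieties over a smooth complete curve, with smooth total space and $\delta$ singular fibers, all of which are integral rank one degenerations. Let $\lambda$ be the degree of its Hodge bundle, and let $\Theta$ be a relative theta divisor containing no fiber. Then
\begin{equation}\label{mumford}
\frac{\Theta^{g+1}}{(g+1)!}=\frac\lambda2-\frac\delta{12}.
\end{equation}
This is the Grothendieck--Riemann--Roch formula for $\mc O(\Theta)$, whose derived direct image is the trivial line bundle.

\begin{thm}\label{thm:smooth}
Normalize $q$ by $q(\Theta,L)=1$. Then the constant in \eqref{fujiki} is $c=1/192$, and $q(\Theta)=-2$. The subgroup $T$ is orthogonal to $L$ and $\Theta$, and $q|_T$ is the opposite of the intersection form of $X$. In particular, $\Theta$ is prime exceptional and $\Lambda\cong U^3\oplus E_8(-1)^2\oplus A_2(-1)$.
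\end{thm}

\begin{proof}
We have $q(L)=0$, since $L^{42}=0$. By \eqref{fujiki} and \eqref{degrees},
\[
\frac{21!}{192}=\Theta^{21}L^{21}=c\cdot21!\cdot q(\Theta,L)^{21}.
\]
So the normalization is possible, and it gives $c=1/192$. The linear forms $q(L,\cdot)$ and $q(\Theta,\cdot)$ on $T$ are invariant under $\wt O^+(T)$, hence zero.

Let $\Gamma\subset B_1$ be a general complete intersection curve, and set $m=H\cdot\Gamma$. The class of $J_\Gamma=\pi^{-1}(\Gamma)$ is $192\,m\,L^{20}$. For $\alpha,\beta\in T$, formula \eqref{fujiki} gives
\begin{equation}\label{oncurve}
\int_{J_\Gamma}\frac{\Theta^{22}}{22!}=\frac m2\,q(\Theta),\qquad\qquad
\int_{J_\Gamma}\alpha\,\beta\,\frac{\Theta^{20}}{20!}=m\,q(\alpha,\beta).
\end{equation}
Along the zero section, the symplectic form identifies the Hodge bundle of $\pi_1$ with the tangent bundle of $B_1$. Thus $\lambda=30m$ by \eqref{degrees}, while $\delta=192m$ by \eqref{disc}. By \eqref{mumford} the first integral is $15m-16m=-m$, and so $q(\Theta)=-2$.

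Let $a,b\in H^4(X,\Z)_0$ correspond to $\alpha,\beta$. On a principally polarized abelian variety $(A,\theta)$ of dimension $21$, the pairing $\int uv\,\theta^{20}/20!$ on $H^1(A,\Z)$ is, up to sign, the polarization. So the second integral in \eqref{oncurve} is, up to sign, the cup product of the images of $a$ and $b$ in $H^1(\Gamma,\mc V)$. The same cup product computes $i_*a\cdot i_*b$ on $\mc Y_\Gamma$. The normal bundle $\mc N$ of $X\times\Gamma=\{y=0\}$ has degree $\pm m$ on $\Gamma$, because $\C^*$ acts on $y$ with weight $\pm1$. Hence
\[
m\,q(\alpha,\beta)=\pm\int_{X\times\Gamma}a\,b\,c_1(\mc N)=\pm\,m\,(a\cdot b).
\]
The sign is negative, since $q$ has signature $(3,21)$ and $H^4(X,\Z)_0\cong U^2\oplus E_8^2\oplus A_2$ has signature $(20,2)$ \cite{Has}.
\end{proof}

\section{The monodromy group}\label{sec:mon}

By \S\ref{facts}(2), $\Mon^2(J)$ is a subgroup of $O^+(\Lambda)$. For $a\in T$, consider the Eichler transvection
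\[
E_a(x)=x+q(x,L)\,a-\Big(q(x,a)+\tfrac12\,q(a)\,q(x,L)\Big)L .
\]
It is the unique isometry which fixes $L$, acts trivially on $L^\perp/L$, and sends $\Theta$ to $\Theta+a$ modulo $L$. The map $a\mapsto E_a$ is a homomorphism. The stabilizer of $L$ in $O^+(\Lambda)$ is generated by $O^+(T)$ and the $E_a$.

\begin{thm}\label{thm:mon}
$\Mon^2(J)=O^+(\Lambda)$.
\end{thm}

\begin{proof}
By Remark \ref{rem:family}, $\Mon^2(J)$ contains $\wt O^+(T)$. The fiberwise inversion fixes $L$ and $\Theta$ and acts as $-1$ on $T$. Since the discriminant group is $\Z/3$, it follows that $\Mon^2(J)\supset O^+(T)$.

Next we produce the transvections. There are infinitely many Hassett divisors of discriminant divisible by $6$, so one of them meets $\mc S$. For a cubic $X$ in this intersection there is a Hodge class $a\in T$ with $q(a,T)=\Z$ \cite[\S 3]{Has}. A multiple of $a$ is the class of a line bundle on $J$. By the Kummer sequence, $a$ is then the class of an algebraic line bundle on $J_1$. Its restriction to the generic fiber lies in $\Pic^0$. As the polarization is principal, there is a rational section of $\pi$ whose translation $\tau$ satisfies
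\[
\tau^*\Theta\equiv\Theta+a\pmod{\Z L}.
\]
Here we use that the vertical divisors of $J_1$ are pulled back from $B_1$. The birational map $\tau$ fixes $L$. It acts trivially on $\V$, hence on $L^\perp/L$. Therefore $\tau^*=E_a$, and $E_a\in\Mon^2(J)$ by \S\ref{facts}(3).

The $O^+(T)$-orbit of $a$ spans $T$. Indeed, by Eichler's criterion \cite[Proposition 3.3]{GHS} we may suppose that $a$ lies in one of two orthogonal hyperbolic planes of $T$. If $u$ is a primitive isotropic vector of the other, then $a+u$ is in the orbit of $a$. So the span contains the orbit of $u$, which spans $T$. Hence $\Mon^2(J)$ contains $E_b$ for all $b\in T$, and with them the stabilizer of $L$.

Finally, by Theorem \ref{thm:smooth} and \S\ref{facts}(3), the reflection in $\Theta$ is a monodromy operator. It exchanges the isotropic generators $L$ and $L+\Theta$ of the hyperbolic plane $\langle L,\Theta\rangle$. So $\Mon^2(J)$ contains the Eichler transvections attached to both of them. By \cite[Proposition 3.3]{GHS}, the group they generate is transitive on the isotropic vectors $v\in\Lambda$ with $q(v,\Lambda)=\Z$. The theorem follows.
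\end{proof}

\section{The Beauville--Bogomolov lattice}\label{sec:lattice}

For $x\in J$, let $N_x\subset\Lambda$ be the subgroup of classes which vanish on $W\cap J_\reg$ for some neighborhood $W$ of $x$. Let $j:J_\reg\to J$ be the inclusion. The smooth locus of a klt germ has finite fundamental group \cite{Bra}, so $R^1j_*\Z=0$. The Leray spectral sequence of $j$ then gives
\begin{equation}\label{local}
N:=H^2(J,\Z)=\bigcap_{x\in J}N_x\subset\Lambda .
\end{equation}
By Theorem \ref{thm:mon} and \S\ref{facts}(2), the group $O^+(\Lambda)$ preserves $N$ and permutes the subgroups $N_x$.

Choose $e\in T$ such that $e/3$ generates $T^\vee/T=\Lambda^\vee/\Lambda$. Its class spans the radical of $q$ on $T/3T$.

\begin{lemma}\label{lem:vertex}
If $\pi(x)=o$, then $e\in N_x$.
\end{lemma}

\begin{proof}
Let $A$ be the intermediate Jacobian of the fivefold $f+y^3=0$. By Remark \ref{rem:family}, a neighborhood $W$ of $\pi^{-1}(o)$ is the quotient by $\mu_3$ of a family of abelian varieties over a ball, with central fiber $A$. The action is free away from $A$, which has codimension $21$. Hence $H^2(W\cap J_\reg,\Z)$ is the equivariant cohomology group $H^2_{\mu_3}(A,\Z)$.

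The classes of $T$ vanish on the fibers and on the zero section. By the spectral sequence of equivariant cohomology, their restrictions therefore lie in a subgroup of $H^2_{\mu_3}(A,\Z)$ which embeds in $H^1(\mu_3,H^1(A,\Z))$. The group $\mu_3$ acts on the fivefold by rescaling $y$, with quotient $\P^5$, so it has no invariants in $H^1(A,\Z)$. This lattice is thus free of rank $21$ over the Eisenstein integers, and
\[
H^1(\mu_3,H^1(A,\Z))\cong(\Z/3)^{21}.
\]

Since $T$ has rank $22$, the kernel of $T\to H^2(W\cap J_\reg,\Z)$ is the preimage of a nonzero subspace $P\subset T/3T$. This subspace is invariant under the monodromy over $\mc S$. If $P$ is not the radical, it contains a class which pairs nontrivially with a vanishing cycle of $X$. Applying the corresponding reflection, we see that $P$ contains this vanishing cycle, and then $P=T/3T$. In both cases $P$ contains $e$.
\end{proof}

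\begin{thm}\label{thm:lattice}
We have $H^2(J,\Z)=6\Lambda^\vee$. With the primitive form $q/12$, it is isometric to $U(3)^3\oplus E_8(-3)^2\oplus A_2(-1)$, and
\[
\alpha^{42}=2^{36}\,3^{20}\,41!!\;\big(q(\alpha)/12\big)^{21}.
\]
\end{thm}

\begin{proof}
We first show that $6\Lambda^\vee=6\Lambda+2\Z e$ is contained in $N$. The divisor $6H$ is Cartier, so $6L\in N$. The $O^+(\Lambda)$-orbit of $L$ spans $\Lambda$, and hence $6\Lambda\subset N$.

Suppose that $6\Lambda^\vee\not\subset N_x$ for some $x\in J$. Since $6\Lambda^\vee\subset2\Lambda$, there is $g\in O^+(\Lambda)$ such that $2gL\notin N_x$. Write $g^{-1}N_x=N_{x'}$. Then
\[
2L\notin N_{x'}\qquad\text{and}\qquad6\Lambda^\vee\not\subset N_{x'} .
\]
The divisor $2H$ is Cartier away from $o$, so the first condition forces $\pi(x')=o$. But then $N_{x'}$ contains $6\Lambda$ and, by Lemma \ref{lem:vertex}, it contains $e$. This contradicts the second condition. By \eqref{local}, we conclude that $6\Lambda^\vee\subset N$.

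For the opposite inclusion, we observe that $kL\in N$ implies $6\mid k$. Indeed, by Remark \ref{rem:family} the zero section is a morphism near $o$ and near a general point of $\P^5\subset B$, and near these points it maps $B_0$ to $J_\reg$. So $kH$ vanishes in the cohomology of the smooth locus of $B$ near both points. The class $H$ has order $3$ near the first and $2$ near the second.

Now let $\alpha\in N$ and $k=q(\alpha,L)$. Choose $a,b\in T$ with $q(a,b)=1$. Then $\beta=E_a\alpha-\alpha$ belongs to $N$ and is congruent to $ka$ modulo $L$. Hence $E_b\beta-\beta=-kL$ belongs to $N$, and $6\mid k$. Applying this to the whole orbit of $\alpha$, we find $q(\alpha,\Lambda)\subset6\Z$, that is, $\alpha\in6\Lambda^\vee$.

The lattice $(6\Lambda^\vee,q/12)$ is $\Lambda^\vee(3)$, and $A_2^\vee(3)\cong A_2$. Finally, by Theorem \ref{thm:smooth} we have $\alpha^{42}=\frac{41!!}{192}\,q(\alpha)^{21}$, and $12^{21}/192=2^{36}3^{20}$.
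\end{proof}

In particular $N$ and $\Lambda$ have the same group of isometries. The following corollary completes the proof of Theorem \ref{B}.

\begin{cor}\label{cor:torelli}
Let $Z$ and $Z'$ be primitive symplectic varieties which are locally trivial deformations of $J$. They are bimeromorphic if and only if $H^2(Z,\Z)$ and $H^2(Z',\Z)$ are Hodge isometric.
\end{cor}

\begin{proof}
If $\phi$ is a Hodge isometry, then one of $\pm\phi$ preserves the orientation. It is a parallel transport operator by Theorem \ref{thm:mon}, and \S\ref{facts}(4) applies. Conversely, a bimeromorphic map is an isomorphism in codimension one, so it induces a Hodge isometry between the second cohomology groups of the smooth loci. By Theorem \ref{thm:lattice}, this isometry identifies $H^2(Z,\Z)$ with $H^2(Z',\Z)$.
\end{proof}

\begin{rem}
Manifolds of OG$10$ type have lattice $\Lambda$ and monodromy group $O^+(\Lambda)$ \cite{Rap,Ono}. By the surjectivity of their period map, every deformation $Z$ of $J$ determines a manifold $M$ of OG$10$ type with a Hodge isometry $H^2(M,\Z)\cong H^2(Z_\reg,\Z)$. Each of $Z$ and $M$ determines the other up to bimeromorphic equivalence. We do not know a geometric construction of this correspondence for general $Z$.
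\end{rem}

\section{Degeneration to Veronese double cones}\label{sec:deg}

Let $S=\{z^2=g_6(u_0,u_1,u_2)\}$ be a general K3 surface of degree $2$. Consider the threefolds
\begin{equation}\label{veronese}
R=\{z^2=G\}\subset\P(1,1,1,2,3),\qquad G=g_6(u)+y\,g_4(u)+y^2g_2(u)+y^3g_0 ,
\end{equation}
where $y$ has degree $2$. They contain $S=\{y=0\}$ as an anticanonical divisor. Up to rescaling $y$, they are again parametrized by $B=\P(1^{15},2^6,3)$. Let $J_S\to B^\circ$ be the family of their intermediate Jacobians over the open subset of $B_0$ where $R$ is smooth. The form in the next lemma is that of \cite{Mar}; what we need is that it extends.

\begin{lemma}\label{lem:form}
The variety $J_S$ has a symplectic form which is holomorphic on every smooth compactification. In particular, $J_S$ is not uniruled.
\end{lemma}

\begin{proof}
Let $\mathbb W$ be the variation of Hodge structure $H^3(R)$ on $B^\circ$. We have an extension of admissible variations
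\[
0\to H^3(R)\to H^3(R\setminus S)\to H^2(S)_0\otimes\Q(-1)\to0 .
\]
Let $\Omega$ be the Euler form of $\P(1,1,1,2)$. The line $F^3H^3(R\setminus S)$ is spanned by $\omega=\Omega/(y\sqrt G)$, whose residue is a fixed generator $\eta$ of $H^{2,0}(S)$. By admissibility, $\omega$ is a section of the canonical extension over a normal crossing compactification of $B^\circ$. So $\nabla\omega$ is a closed logarithmic $1$-form with values in $F^2\mathbb W$. Its class in $H^1(B^\circ,\mathbb W_\C)$ is the image of $\eta$ under the connecting map.

The multiplication maps of $J_S$ split the Leray filtration, and make $H^1(B^\circ,\mathbb W)$ a mixed Hodge substructure of $H^2(J_S)$, up to Tate twist. Under this inclusion, $\nabla\omega$ corresponds to a logarithmic $2$-form $\sigma$ on $J_S$. The fibers are isotropic for $\sigma$, and the induced map from the tangent space of the base to the cotangent space $H^{2,1}(R)$ of the fiber is $v\mapsto\nabla_v\omega$. The connecting map is a morphism of mixed Hodge structures, so the class of $\sigma$ lies in $W_2H^2(J_S)$. A logarithmic $2$-form with this property is holomorphic.

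The tangent vectors to $B^\circ$ are the variations $yQ$ of $G$, with $Q\in\C[u,y]_4/\langle\partial_yG\rangle$. This space is the degree $4$ part of the Jacobian ring of $G$, and
\[
\nabla_{yQ}\,\omega=-\tfrac12\,Q\,\Omega/G^{3/2}.
\]
This is the Griffiths--Steenbrink isomorphism with $H^{2,1}(R)$ \cite{Ste}. Hence $\sigma$ is nondegenerate.
\end{proof}

Write the points of $\P^5$ as symmetric $3\times3$ matrices $x$. The cubic $Y_0=\{\det x=0\}\subset\P^6$ is the cone, with vertex $v=(0:1)$, over the chordal cubic $\Sym^2\P^2$. Its singular locus is the cone over the Veronese surface,
\[
\Sigma=\{(uu^t:y)\}\cong\P(1,1,1,2).
\]
A cubic form $\wt G(x,y)$ restricts to a form $G(u,y)$ of degree $6$ on $\Sigma$, and every such form arises in this way.

\begin{prop}\label{prop:limit}
Suppose that $R=\{z^2=G\}$ is smooth. Then the family $Y_t=\{\det x+t\,\wt G=0\}$ has finite monodromy on $H^5$ around $t=0$. The limit of the principally polarized intermediate Jacobians of $Y_t$ is that of $R$. This identification holds in families, as $\wt G$ varies.
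\end{prop}

\begin{proof}
By assumption, the surface $\Delta=\Sigma\cap\{\wt G=0\}$ is smooth and avoids $v$. The complex $\varphi$ of vanishing cycles is supported on $\Sigma$. We describe it on the three strata; the local equations also show that $Y_t$ is smooth for small $t\ne0$.

Along $\Delta$, the family is locally $n_1^2+n_2^2+n_3^2+tw=0$, where $w$ is a coordinate. The Milnor fiber is contractible, so $\varphi$ vanishes there. Along $\Sigma^\circ=\Sigma\setminus(\Delta\cup v)$, the family smooths a transversal $A_1$ surface singularity. So $\varphi$ is a rank one local system placed in degree $2$, and the local equation above shows that its monodromy around $\Delta$ is $-1$. Since $\Sigma\setminus v$ is simply connected, it is the sign local system $\epsilon$ of the double cover $R\to\Sigma$. At $v$, the Milnor fiber is $\{\det x=1\}=SL_3/SO_3$, whose rational cohomology is of Tate type.

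The cohomology of $Y_0$ is also of Tate type. We now apply $\Gr^W_5$ to the exact sequence relating $H^*(Y_0)$, the limit mixed Hodge structure and $H^*(\varphi)$ \cite{Sai}. The Tate terms disappear, and we get
\[
\Gr^W_5H^5_{\lim}\cong H^3_c(\Sigma^\circ,\epsilon)\otimes\Q(-1)=H^3(R,\Q)\otimes\Q(-1).
\]
The right hand side has dimension $42=b_5(Y_t)$. Hence $H^5_{\lim}$ is pure and the monodromy is finite. The stratification is locally constant in $\wt G$, so after a base change in $t$ we obtain an isomorphism of rational variations of Hodge structure over the space of all $\wt G$ with $R$ smooth.

It remains to compare the lattices. Let $M=H^3(R,\Z)$, and let $M'\subset M_\Q$ be the limit lattice, which is monodromy invariant. The lattice $M$ is spanned by vanishing cycles forming a single orbit up to sign. To see this, take $R$ to be the Fermat threefold. The complement of the del Pezzo surface $\{u_0=0\}$ is the Milnor fiber of $z^2+y^3+u_1^6+u_2^6$, and its third homology surjects onto that of $R$. A Morsification of this singularity by linear terms stays within our family.

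Rescale $M'$ so that it lies in $M$ but not in $pM$ for any prime $p$. Since $M$ is unimodular, we have $\langle M',\delta\rangle=\Z$ for each of these vanishing cycles $\delta$. By the Picard--Lefschetz formula, $\delta\in M'$. Thus $M'=M$. The two polarizations are invariant, hence proportional as in the proof of Proposition \ref{prop:H2}. They are equal because both are principal.
\end{proof}

\begin{thm}\label{thm:deg}
The variety $J_S$ is birational to a projective $\Q$-factorial terminal primitive symplectic variety which is a locally trivial deformation of $J$.
\end{thm}

\begin{proof}
Let $f(x)$ be a general cubic form restricting to $g_6$, and set $X_t=\{\det x+tf=0\}$. Let $E_0\subset\C[x]_2$ be a complement to the $2\times2$ minors of $x$. For small $t\neq0$, the cubic fivefolds containing $X_t$ are
\[
\det x+t\,(f+y\,f_2+y^2f_1+y^3f_0)=0,\qquad[f_2,f_1,f_0]\in B .
\]
Restriction to $\Sigma$ identifies $(f_2,f_1,f_0)$ with the coefficients $(g_4,g_2,g_0)$ of \eqref{veronese}. By Proposition \ref{prop:limit}, after a finite base change $(C,0)\to(\mathbb A^1,0)$ the family of intermediate Jacobians extends to an abelian scheme over an open subset of $B\times C$ meeting $B\times0$. Its fiber over $0\in C$ is an open subset of $J_S$.

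We now argue as in \cite{KLSV}, shrinking $C$ when necessary. Let $\wt{\mc J}\to C$ be a smooth projective compactification of this abelian scheme, whose central fiber has simple normal crossing support. This fiber has a component of multiplicity one birational to $J_S$. The general fiber has the good minimal model $J(X_t)$. Applying \cite[Theorem 2.12]{HX} to the klt pair $(\wt{\mc J},(\wt{\mc J}_0)_{\rm red}-\varepsilon\wt{\mc J}_0)$, we see that the minimal model program over $C$ produces a $\Q$-factorial dlt pair $(\mc J,(\mc J_0)_{\rm red})$ with
\[
K_{\mc J}+(\mc J_0)_{\rm red}\sim_{\Q}0 .
\]

Only uniruled divisors are contracted. By Lemma \ref{lem:form}, the component birational to $J_S$ survives; call it $Z$. It is normal, and adjunction gives $K_Z+\mathrm{Diff}\sim_\Q0$ with $\mathrm{Diff}\ge0$. By the same lemma, a resolution of $Z$ has an effective canonical divisor. Therefore $\mathrm{Diff}=0$ and $Z$ has canonical singularities. Any other component of $\mc J_0$ meeting $Z$ would contribute to $\mathrm{Diff}$, so $\mc J_0=Z$.

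The form $\sigma^{21}$ is a nonzero section of the numerically trivial divisor $K_Z$, so it vanishes nowhere on $Z_\reg$. Hence $Z$ is symplectic. It is primitive, because the numbers $h^i(\mc O)$ are constant in a flat family with rational singularities.

Let $Z'\to Z$ be a $\Q$-factorial terminalization. By \cite[Theorem 1]{Nam}, this morphism deforms over a finite surjective map $\mathrm{Def}(Z')\to\mathrm{Def}(Z)$. Thus $Z'$ has a small deformation $Z'_t$ which is birational to $\mc J_t$, and hence to $J(X_t)$. This deformation is locally trivial by \S\ref{facts}(2). The variety $Z'_t$ is $\Q$-factorial and terminal. It is projective, being K\"ahler and Moishezon with rational singularities. By \S\ref{facts}(3), it is a locally trivial deformation of $J(X_t)$.
\end{proof}

\end{document}
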